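# Quantized Horizons and the Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how closely a horizon with equally spaced area levels can reproduce the vacuum of a quantum field during a fixed time. The least possible error is doubly exponentially small in the inverse of the area quantum: an explicit model achieves this rate, and no model does better. The largest area quantum compatible with the vacuum of $M$ field modes is asymptotically $4\pi^2/\ln\ln M$ Planck areas. The model also obeys Jacobson's Clausius relation, with the same accuracy, for local excitations however weak.

---

Discrete levels entered physics as the explanation of a continuous thermal spectrum. For horizons the two are harder to reconcile. Jacobson showed that Einstein's equation follows from the Clausius relation, if a horizon has entropy $A/4G$ and the temperature which an accelerated observer finds in the vacuum.[1] Mäkelä then proposed four microscopic postulates, common to all horizons, to supply these ingredients.[2] In units where $\hbar=c=k_B=1$, they are as follows:

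1. The area of any part of a horizon is $n\alpha G$, with $n$ an integer.
2. This level has $\Omega(n)=2^{n-1}$ microstates, so that $\alpha=4\ln2$.
3. The total entropy of horizon and radiation is constant in equilibrium.
4. In each transition the boost energy $\int dE/\kappa$, where $\kappa$ is the surface gravity, changes by $\delta A/8\pi G$.

The postulates give the right temperature. However, as in the work of Bekenstein and Mukhanov,[3] they allow only quanta whose boost energies are multiples of $\omega_0=\alpha/8\pi$. The radiation is then periodic in the boost angle, with period

$$\eta=\frac{2\pi}{\omega_0}=\frac{16\pi^2}{\alpha},\tag{1}$$

whereas vacuum correlations decay. For $\alpha=4\ln2$ one has $\eta\approx56.96$. Mäkelä met this number in a later derivation of the Unruh temperature. He left open whether it bounds the boost angle of the observer, and what the consequences would be.[4]

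Related questions have been studied from several sides. Recurrences are the subject of the debate on echoes from quantized black holes.[5] Periodic clocks are known to be incompatible with ergodic modular flow, and Simmons has recovered continuum algebras by letting the level spacing tend to zero.[6] Periodic boosts also occur for corner transfer matrices and in Misner space, where the standard state is a sum over images.[7] Such a sum differs from the vacuum by an amount exponentially small in $\eta$. To our knowledge, the best accuracy attainable with a *given* area quantum has not been determined. We shall find it, for all local observables at once, up to constant factors in the exponent.

We first specify what is to be reproduced. On a Rindler, Schwarzschild or de Sitter horizon a free field separates into independent chiral fields, one for each transverse mode, and the vacuum has the same form in all three cases.[8] Write the affine parameter as $v=e^t$, so that boosts translate $t$. The observer has access to $M$ modes during the window $I=(0,\tau)$.

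We treat a fermion field, and return to scalars later. The algebra $\mathcal A$ of the window is generated by operators $a_j(f)$, with $f\in L^2(I)$ and $1\le j\le M$, which obey the canonical anticommutation relations. The vacuum $\varphi_0$ is the Gaussian state with $\varphi_0(a_j^*(f)a_k(g))=\delta_{jk}\langle g,Sf\rangle$. Here $S$ has the kernel $S(t-t'+i0)$, where

$$S(z)=\int\frac{d\omega}{2\pi}\frac{e^{-i\omega z}}{1+e^{2\pi\omega}}=\frac{i}{4\pi\sinh(z/2)},\qquad 0<\operatorname{Im}z<2\pi.\tag{2}$$

We call this domain the thermal strip. Note that $S(z+2\pi i)=-S(z)$, and that

$$|S(z)|\le\tfrac16e^{-|\operatorname{Re}z|/2}\qquad\text{if }|\operatorname{Re}z|\ge4.\tag{3}$$

Next we specify what the postulates allow. Suppose that a horizon and its radiation share $n$ quanta, and that all joint microstates are equally probable. A state of the radiation with boost energy $K=l\omega_0$ has the relative weight $\Omega(n-l)/\Omega(n)=e^{-2\pi K}$ for $l<n$. For a large horizon the radiation is therefore thermal as well as periodic. The same holds for any $\alpha$ if $\Omega(n)=\lceil e^{\alpha n/4}\rceil$. Writing $f_s(t)=f(t-s)$, we are led to the following definition.

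**Definition:** *A quantized horizon model consists of*

*(i) an operator algebra $\mathcal B$ with a boost evolution $\gamma_t$ of period $\eta$;*

*(ii) a thermal (KMS) state $\varphi$ of $\mathcal B$ at temperature $1/2\pi$;*[9]

*(iii) a unital $*$-homomorphism $\iota:\mathcal A\to\mathcal B$ such that $\gamma_s(\iota a_j(f))=\iota a_j(f_s)$ whenever $f$ and $f_s$ are supported in $I$.*

*Its error is $\epsilon=\frac12\|\varphi\circ\iota-\varphi_0\|$. We denote by $\epsilon_M$ the infimum of $\epsilon$ over all models, and put $\epsilon_M=1$ if there are none.*

The error is the largest amount by which the probability of any outcome of any experiment in the window differs from its vacuum value. The model may have arbitrary interactions and additional degrees of freedom.

No model exists if $\tau>\eta$. Indeed, we could then choose $f$ and $f_\eta$ with disjoint supports in $I$, and (i) and (iii) would identify two independent fermion operators. For shorter windows our main result reads:

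**Theorem 1:** *Let $\eta\ge50$ and $4\le\tau\le\eta-5$, and put $\Lambda=\exp[\frac14\max(0,\eta-2\tau)]$. Then*

$$\exp[-90(\eta-\tau)\Lambda]\le\epsilon_M\le M\exp[-(\eta-\tau)\Lambda/200].\tag{4}$$

*If $\eta-2\tau\ge16$, there is an explicit model with*

$$\epsilon\le M\exp[-\eta(\Lambda-12)/72].\tag{5}$$

For $\alpha=4\ln2$ and $\tau=10$, Eq. (5) gives $\epsilon<M\cdot10^{-3500}$. The image sum, in comparison, has an error of order $10^{-11}$ already for one mode.

We begin the proof with the construction. For each transverse mode take fermionic oscillators $c_k$, $k\in\mathbb Z$, with

$$K=\omega_0\sum_{k>0}k\,(c_k^*c_k+c_{-k}c_{-k}^*),$$

in the Gibbs state proportional to $e^{-2\pi K}$. Each mode exchanges quanta with its own part of the horizon. That part has area $N\alpha G$ and degeneracy $\Omega(N)$, and $N+K/\omega_0$ is conserved. The postulates then hold exactly for these parts.[10]

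Our freedom lies in the strength with which each spectral line enters the local field. Given weights $p_k\ge0$, put

$$\iota a(f)=c(Vf),\qquad (Vf)_k=\sqrt{p_k/\eta}\int e^{ik\omega_0t}f(t)\,dt,\tag{6}$$

where $c(g)=\sum_k\bar g_kc_k$. If $V$ is an isometry on $L^2(I)$, this defines a model. Its state on $\mathcal A$ is Gaussian, with $S$ replaced by

$$\tilde S(z)=\frac1\eta\sum_k\frac{p_k\,e^{-ik\omega_0z}}{1+e^{2\pi k\omega_0}}.\tag{7}$$

The error is controlled by $D=\tilde S-S$:

**Lemma 1:** *Suppose that $V$ is an isometry, and that $D$ extends holomorphically to a neighbourhood of $|\operatorname{Re}z|\le\tau+1$, with $D(z+2\pi i)=-D(z)$. If $|D|\le D_*$ on the lines $|\operatorname{Re}z|=\tau+1$, then $\epsilon\le3MD_*$.*

To see this, expand $D(z)=\sum_\nu D_\nu e^{\nu z}$, with $\nu\in\mathbb Z+\frac12$. Cauchy's estimate gives $|D_\nu|\le D_*e^{-|\nu|(\tau+1)}$. On $L^2(I)$ the kernel $e^{\nu(t-t')}$ has rank one and trace norm $\sinh(|\nu|\tau)/|\nu|$. Hence

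$$\|\tilde S-S\|_1\le D_*\sum_\nu\frac{e^{-|\nu|}}{2|\nu|}=2D_*\operatorname{artanh}e^{-1/2}\le\tfrac32D_*.$$

Gaussian expectations of normally ordered monomials are determinants. Differentiating them shows that the derivative of $\langle X\rangle$, when the covariance moves in the direction $|g\rangle\langle g|$, is the expectation of the double graded commutator $[a^*(g),[a(g),X]]$. For a unit vector $g$ its modulus is at most $4\|X\|$. Now diagonalize $(\tilde S-S)\otimes1_M$ and integrate along the segment joining the two covariances. This gives $2\epsilon\le4M\|\tilde S-S\|_1$, which proves the lemma.[11]

The simplest choice is $p_k=1$, for which $V$ is an isometry whenever $\tau\le\eta$. Poisson summation gives the image sum $D(z)=\sum_{l\ne0}S(z+l\eta)$. Under the hypotheses of Theorem 1, Eq. (3) and Lemma 1 imply

$$\epsilon\le2Me^{-(\eta-\tau)/2}.\tag{8}$$

If $\eta-2\tau<16$, then $\Lambda<55$. Since $2e^{-(\eta-\tau)/2}\le e^{-(\eta-\tau)/3}$, the upper bound in Eq. (4) follows in this case.

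Assume now that $\eta-2\tau\ge16$. We shall suppress the images by multiplying $S$ by an analytic cutoff before summing. The difficulty is to keep the weights positive and the anticommutation relations exact. Put

$$d=\tau+3,\qquad s=e^{-(\eta-2d)/4}=\frac{e^{3/2}}{\Lambda}<\frac1{10},\qquad r=\frac{1-s}{1+s},\qquad m=\left\lfloor\frac{\eta}{32s}\right\rfloor,$$

and define, with the principal square root,

$$w(z)=s\sqrt{\frac{1-e^{z-d}}{1-e^{z+d-\eta}}},\qquad y(z)=\frac{w(z)-1}{w(z)+1}.$$

The function $y$ is holomorphic off the cuts $[d,\eta-d]+2\pi i\mathbb Z$, and has continuous boundary values on their two sides. It satisfies $|y|<1$ and $y(\eta-z)=-y(z)$, and it tends to $-r$ as $e^z\to0$. Our cutoff is[12]

$$\chi(z)=C\int_{-r}^{y(z)}B(x)^m\,dx,\qquad B(x)=\frac{r^2-x^2}{1-r^2x^2},\qquad C^{-1}=\int_{-r}^{r}B(x)^m\,dx.\tag{9}$$

Since $B$ is even and $|B|\le1$ on the unit disc, we have $\chi(\eta-z)=1-\chi(z)$ and $|\chi|\le2C$.

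To estimate $C$, write

$$B=\frac{1-\sigma}{1+\sigma},\qquad \sigma=\frac{2s}{1+s^2}\,\frac{1+x^2}{1-x^2}.$$

For real $|x|\le\frac13$ we have $\sigma\le\frac52s\le\frac14$, and so $B\ge e^{-5.2s}$. Therefore

$$C\le\tfrac32e^{5.2ms}\le\tfrac32e^{0.1625\eta}.\tag{10}$$

As a function of $\zeta=e^z$, the cutoff is holomorphic for $|\zeta|<e^d$ and has a zero of order at least $m+1$ at the origin. Schwarz's lemma and the symmetry of $\chi$ give

$$|\chi(z)|\le\delta\quad(\operatorname{Re}z\le\tau+1),\qquad|1-\chi(z)|\le\delta\quad(\operatorname{Re}z\ge\eta-\tau-1),\tag{11}$$

where, because $16e^{3/2}<72$,

$$\delta=2Ce^{-2(m+1)}\le3\exp\left(\frac\eta6-\frac{\eta\Lambda}{72}\right).\tag{12}$$

Let $u(z)=\chi(z)+\chi(-z)-2\chi(0)$. It vanishes at the poles of $S$. Hence $uS$ is continuous up to the edges of the thermal strip, and it decays exponentially along the strip. The sum of its values on the two edges is

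$$b(t)=[u(t+i0)-u(t-i0)]\,S(t).$$

This function is supported in $d\le|t|\le\eta-d$. Since $b(-t)=\overline{b(t)}$, its transform $\hat b(\omega)=\int e^{i\omega t}b(t)\,dt$ is real. We choose

$$p_k=1-\hat b(k\omega_0).\tag{13}$$

Three things must be checked. The first is positivity. On the cut $w=\pm i\xi$, and $\xi^2\le e^{t-\eta/2}$ for $d\le t\le\eta/2$. Integrating Eq. (9) along the chord from $\bar y$ to $y$ bounds the jump of $\chi$ by $2C|\operatorname{Im}y|\le2C\min(1,2\xi)$. Adding the two cuts, and using Eqs. (3) and (10), we find

$$\int|b|\,dt\le\frac{2C}{3}\left[\int_d^{\eta/2}2e^{-\eta/4}dt+\int_{\eta/2}^\infty e^{-t/2}dt\right]\le\frac{2C}3\,\eta e^{-\eta/4}\le\eta e^{-0.0875\eta}<1$$

for $\eta\ge50$. Thus $0<p_k<2$.

The second is that $V$ is an isometry. The kernel of $V^*V$ is a Dirac comb of period $\eta$ minus $\sum_lb(t-t'+l\eta)$. For $|t-t'|<\tau$ only the central delta function survives, as required.

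The third is the size of $D$. A shift of the contour across the thermal strip shows that $uS$ has the transform $\hat b(\omega)/(1+e^{2\pi\omega})$. Poisson summation in Eq. (7) therefore gives

$$D(z)=-u(z)S(z)+\sum_{l\ne0}[1-u(z+l\eta)]\,S(z+l\eta).\tag{14}$$

This is holomorphic and antiperiodic for $|\operatorname{Re}z|<d$. On $|\operatorname{Re}z|=\tau+1$, every factor multiplying $S$ has modulus at most $4\delta$ by Eq. (11), while $\sum_l|S(z+l\eta)|\le1/36$ by Eq. (3). Lemma 1 yields $\epsilon\le M\delta/3$, and Eq. (12) turns this into Eq. (5). As $\Lambda>54$, the upper bound in Eq. (4) follows as well.

We turn to the lower bound, for which the model is arbitrary. The idea is that thermal correlations are bounded analytic functions. Very close agreement with the vacuum in the window then persists to half a period, where it conflicts with periodicity.[13]

Let $f$ be the indicator function of $(0,1)$, and put $F_0(t)=\varphi_0(a^*(f)a(f_t))$. By Eq. (2), this function extends to the thermal strip with $|F_0|\le1$, and

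$$F_0(x+i\pi)=\frac1{4\pi}\int_{-1}^1(1-|t|)\operatorname{sech}\frac{x+t}2\,dt.$$

This expression is even in $x$. From $e^{-|x|}\le\operatorname{sech}x\le2e^{-|x|}$ we obtain

$$F_0(x+i\pi)-F_0(x'+i\pi)\ge\frac{1-2/e}{4\pi}e^{-x/2}\ge\frac{e^{-x/2}}{50}\qquad(x\ge1,\ |x'|\ge x+2).\tag{15}$$

**Lemma 2:** *Let $F$ be holomorphic in the thermal strip and continuous on its closure, with period $\eta$ and $|F|\le1$. Let $p,q\in[0,1]$, $H=F-pF_0$ and $1\le x\le\eta/2-1$. Suppose that for each of the points $x$ and $x-\eta$ there is a real unit interval $J$, lying entirely within distance $\rho$ of that point, with $\int_J|H|^2dt\le4q^2$. Then*

$$p\le200\,e^{x/2}q^{\mu},\qquad\mu=\frac{e^{-\rho/2}}{4\pi}.\tag{16}$$

Indeed, $\ln|H/2|$ is subharmonic and nonpositive. Let $x_0$ be either of the two points. Seen from $x_0+i\pi$, the harmonic measure of the lower edge has density $(4\pi)^{-1}\operatorname{sech}[(x_0-t)/2]$, which is at least $\mu$ on $J$. By Jensen's inequality,

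$$\ln\frac{|H(x_0+i\pi)|}2\le\mu\int_J\ln\frac{|H|}2\,dt\le\mu\ln q.$$

The values of $H$ at $x+i\pi$ and $x-\eta+i\pi$ thus differ by at most $4q^\mu$. The periodic function $F$ cancels from their difference, and Eq. (15) proves the lemma.

Now take $A_j=\iota a_j(f)$, $F(t)=\varphi(A_1^*\gamma_tA_1)$ and $p=1$. By (iii), $|H(t)|\le2\epsilon$ for $0\le t\le\tau-1$. The same holds for $-t$, since $H(-t)=\overline{H(t)}$. Lemma 2 therefore applies with

$$q=\epsilon,\qquad x=\min(\eta/2,\eta-\tau)-1,\qquad\rho=2\ln\Lambda+3.$$

Then $\mu\ge1/(60\Lambda)$, and

$$\ln(1/\epsilon)\le60\Lambda\left(\frac x2+\ln200\right)\le30\Lambda(\eta-\tau+10)\le90\Lambda(\eta-\tau).$$

This completes the proof of Theorem 1.

A large horizon carries many modes, and one may ask whether correlations between them could keep the errors from accumulating. They cannot, and this fixes how large the area quantum may be:

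**Theorem 2:** *Fix $\tau\ge4$ and $0<\epsilon_*<1$. Let $\alpha_M$ be the supremum of those $\alpha$ for which $\epsilon_M\le\epsilon_*$. Then, as $M\to\infty$,*

$$\frac{4\pi^2}{\alpha_M}=\ln\ln M-\ln\ln\ln M+O(1).\tag{17}$$

*In particular, $\epsilon_M\to1$ for every fixed $\alpha>0$.*

For the proof we may assume $\eta\ge\tau$. Define the following elements of $\mathcal A$, with $0\le t\le1$:

$$Z(t)=\frac1M\sum_ja_j^*(f)a_j(f_t)-F_0(t),\qquad Y=\int_0^1Z(t)Z(t)^*dt,\qquad P=(1+\sqrt M\,Y)^{-1}.$$

The operator $P$ tests whether the correlation, averaged over the modes, has its vacuum value. In the vacuum the modes are independent, so $\varphi_0(Y)\le1/M$. Since $0\le1-P\le\sqrt M\,Y$, every model satisfies

$$p:=\varphi(\iota P)\ge1-M^{-1/2}-\epsilon.$$

The function

$$F(t)=\frac1M\sum_j\varphi\big((\iota P)A_j^*\,\gamma_tA_j\big)$$

is periodic, and extends to the thermal strip with $|F|\le1$. For $0\le t\le1$ we have $H(t)=F(t)-pF_0(t)=\varphi(\iota(PZ(t)))$. The Cauchy–Schwarz inequality gives

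$$\int_0^1|H|^2dt\le\|PYP\|\le\tfrac14M^{-1/2}.$$

We apply Lemma 2 with $q=M^{-1/4}$, $x=\eta/2-1$ and $\rho=\eta/2+2$. The result is

$$1-\epsilon_M\le M^{-1/2}+200\exp\left(\frac\eta4-\frac{e^{-\eta/4}\ln M}{140}\right).\tag{18}$$

For large $M$, the condition $\epsilon_M\le\epsilon_*$ thus requires $\ln M\le C_1\eta e^{\eta/4}$. By Eq. (4), it holds whenever $\ln M\le C_2\eta e^{\eta/4}$. The positive constants $C_1$ and $C_2$ depend only on $\tau$ and $\epsilon_*$. At the threshold, therefore, $\eta/4+\ln\eta=\ln\ln M+O(1)$. Since $\eta/4=4\pi^2/\alpha$, this is Eq. (17).

It remains to consider the Clausius relation. Jacobson needs it for small disturbances, which may carry much less boost energy than $\omega_0$ and need not be tuned to any line.

Let $X\in\mathcal A$ be an even self-adjoint polynomial in fields whose test functions are smooth and compactly supported in $I$. Let $\dot X$ be its derivative under boosts. In the continuum theory the operation $e^{iX}$ on the vacuum sends the heat $\delta Q=\int v\langle T_{vv}\rangle\,dv\,d^2x_\perp$ through the horizon.

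**Theorem 3:** *In the models constructed above, apply $\iota(e^{iX})$ and let the radiation return to equilibrium with the horizon. Every possible change of area is an integer multiple of $\alpha G$. In the limit of large initial areas its mean satisfies*

$$\left|\frac{\langle\delta A\rangle}{8\pi G}-\delta Q\right|\le\epsilon\,\|[X,\dot X]\|.\tag{19}$$

The first assertion holds by construction. For the second, put

$$W=\int_0^1e^{-i\lambda X}\dot Xe^{i\lambda X}d\lambda.$$

By (iii), the total boost energy $K$ of the radiation satisfies $i[K,\iota X]=\iota\dot X$, and so

$$\iota(e^{-iX})\,K\,\iota(e^{iX})-K=\iota W.$$

The same identity in the continuum gives $\delta Q=\varphi_0(W)$. For large areas the equilibrium mean of $K$ tends to the same Gibbs value before and after the operation. Conservation of $N+K/\omega_0$ then gives $\langle\delta A\rangle/8\pi G=\varphi(\iota W)$. Both states are boost invariant, so both vanish on $\dot X$. Finally $\|W-\dot X\|\le\frac12\|[X,\dot X]\|$, which proves Eq. (19).

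The right hand side of Eq. (19) is quadratic in $X$, as is $\delta Q$ for weak disturbances. The relative accuracy is therefore not lost as the disturbance tends to zero. If the mean area is identified with the geometrical area, the linearized Raychaudhuri equation turns Eq. (19) into

$$\left|\int v\,\big(R_{vv}-8\pi G\langle T_{vv}\rangle\big)\,dv\,d^2x_\perp\right|\le8\pi G\epsilon\,\|[X,\dot X]\|.\tag{20}$$

This is the integrated relation on which Jacobson's argument rests. The passage to the tensor equation requires it for all local horizons, and to that step we add nothing.

Our upper bounds also hold for a scalar field. Since $\tilde S-S$ is of trace class, $\iota$ extends to the weak closure of $\mathcal A$ with the same error.[14] That closure contains the exponentials of the smeared fermion current, which is a Gaussian field with the correlation function

$$-\frac{1}{16\pi^2\sinh^2[(t-i0)/2]}.$$

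Up to normalization, this is a mode of the derivative of a scalar field on the horizon. It is also the massless scalar field along a uniformly accelerated worldline in four dimensions. Hence a pointlike Unruh detector with acceleration $a$, switched on smoothly for a proper time less than $\tau/a$, has its vacuum statistics within the bound (5) with $M=1$. This holds whatever its energy gap and coupling strength.

Within the class of models defined here, we have thus answered the question of Ref. [4]. The period $\eta$ is exactly the longest interval of boost angle on which the local field can exist. A second threshold lies at $\eta/2$. Well above it the image sum is already optimal, up to a constant factor in the exponent, whereas below it the attainable accuracy becomes doubly exponential. No area quantum is compatible with the vacuum of infinitely many modes. Yet the quantum $4\ln2$ is compatible, for ten units of boost angle, with the vacuum of $10^{3000}$ modes.

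These results have definite limits. The lower bounds rely on the assertion of Ref. [2] that the energies of the quanta are themselves quantized. They do not cover broadened lines, or a quantized area surrounded by matter with a continuous spectrum. The construction concerns free fields, one bifurcation surface and a finite division of the horizon into parts. Its weights $p_k$ have been chosen, and not derived from a gravitational dynamics. Whether some microscopic theory selects such weights remains open.

## Notes and References

[1] T. Jacobson, Phys. Rev. Lett. **75**, 1260 (1995).

[2] J. Mäkelä, "Microscopic Properties of Horizons", JYFL preprint, arXiv (August 2001).

[3] J. D. Bekenstein, Lett. Nuovo Cimento **11**, 467 (1974); V. F. Mukhanov, JETP Lett. **44**, 63 (1986); J. D. Bekenstein and V. F. Mukhanov, Phys. Lett. **B360**, 7 (1995). On line broadening see J. Mäkelä, Phys. Lett. **B390**, 115 (1997), and J. D. Bekenstein, gr-qc/9710076.

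[4] J. Mäkelä, "Quantum Gravity in Flat Spacetime", arXiv:2404.10364, Sec. 6. Eq. (1) appears there as the length of a normalization box for the boost angle.

[5] V. Cardoso, V. F. Foit and M. Kleban, arXiv:1902.10164; A. Coates, S. H. Völkel and K. D. Kokkotas, arXiv:2201.03245.

[6] J. De Vuyst, S. Eccles, P. A. Höhn and J. Kirklin, arXiv:2412.15502; R. Simmons, arXiv:2612.31257. The incompatibility is that no dressed matter observables survive.

[7] H. B. Thacker, Physica **D18**, 348 (1986); W. A. Hiscock and D. A. Konkowski, Phys. Rev. **D26**, 1225 (1982).

[8] G. L. Sewell, Ann. Phys. **141**, 201 (1982); B. S. Kay and R. M. Wald, Phys. Rep. **207**, 49 (1991); A. C. Wall, Phys. Rev. **D85**, 104049 (2012). In curved spacetime the vacuum means the Hartle–Hawking or Bunch–Davies state, and $t$ is $\kappa$ times the Killing time.

[9] The algebra may be a $C^*$-algebra, or a von Neumann algebra with a normal state. We use two properties of a KMS state. It is invariant, and $\varphi(A\gamma_tA')$ has a holomorphic extension to the thermal strip, continuous on its closure and bounded by $\|A\|\|A'\|$. See O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 5.3.1.

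[10] The parts need not be very large. For $\alpha=4\ln2$ and $n$ shared quanta, the radiation is exactly in the Gibbs state conditioned on $K<n\omega_0$. By Markov's inequality this changes the error by at most $2^{-n/2}\prod_{k\ge1}[(1+2^{-k/2})/(1+2^{-k})]^2<17\cdot2^{-n/2}$ per mode.

[11] For sharp inequalities of this type see L. Bittel, A. A. Mele, J. Eisert and L. Leone, "Optimal trace-distance bounds for free-fermionic states: Testing and improved tomography" (2024).

[12] Integrating a high power of a bump to obtain a flat step is familiar from filter design: O. Herrmann, IEEE Trans. Circuit Theory **18**, 411 (1971). Here the bump is a Blaschke product on a slit cylinder.

[13] The tool is the classical two-constants theorem. For the exponential loss of digits in analytic continuation along a strip see L. N. Trefethen, BIT Numer. Math. **60**, 901 (2020).

[14] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970), show that gauge invariant Gaussian fermion states are quasi-equivalent if $\tilde S^{1/2}-S^{1/2}$ and $(1-\tilde S)^{1/2}-(1-S)^{1/2}$ are Hilbert–Schmidt. They also show that both squared Hilbert–Schmidt norms are at most $\|\tilde S-S\|_1$. The error is unchanged on the closure by Kaplansky's density theorem. For the current see A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. **10**, 1 (1987).
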